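\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Linear Patterns in Discriminants]
{Linear Patterns in the Discriminants of Cubic and Quartic Fields}
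\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which linear patterns occur among the discriminants of cubic
fields, and among those of quartic fields. Any finite number of pairwise
nonproportional linear polynomials take such values simultaneously, for a
positive proportion of the arguments, unless a congruence forbids it. In
particular every positive $h\not\equiv2\pmod4$ occurs with positive frequency
as a gap between consecutive discriminants. We also show that every large
integer $N\not\equiv3\pmod4$ is a sum of two discriminants of totally real
cubic fields, and likewise for quartic fields.

As an application, we strengthen a theorem of Kala and Prakash on consecutive
cubic fields with large class numbers, replacing their exponent $0.68$ by a
positive density.
\end{abstract}

\maketitle

\section{Introduction}
An old question about number fields asks {\itshape which integers are their
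discriminants}. Write $\DD_d$ for the set of discriminants of number fields of
degree $d$. The set $\DD_2$ is described by congruences, and its additive
structure is as accessible as that of the squarefree numbers. For the latter,
Estermann \cite{Es} counted the representations of a large integer as a sum of
two of them, and Mirsky \cite{Mi} proved that every pattern which is not
excluded by a congruence occurs with positive density. The corresponding
statement for primes is Dickson's conjecture \cite{Di}.

For $d\ge3$ congruences no longer suffice. Already for $d=3$, membership in
$\DD_d$ depends on class groups \cite{Ha, Ma}. Cubic and quartic fields were
counted by Davenport and Heilbronn \cite{DH} and by Bhargava \cite{B4}, and in
the cubic case there are precise results in arithmetic progressions \cite{TT}.
Bhargava's heuristic \cite{Bmass} attaches to each integer an expected number
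of fields, which is positive unless there is a local obstruction. This
suggests that Mirsky's theorem should hold for $\DD_d$. But the counting
theorems concern one discriminant at a time. They do not show, for instance,
that $n$ and $n+1$ often lie in $\DD_3$ together.

Fields with nearby discriminants have recently been studied in connection with
class numbers, by Cherubini, Fazzari, Granville, Kala, and Yatsyna
\cite{CFGKY} for $d=2$, and by Kala and Prakash \cite{KP} for $d=3$. The
second of these papers is the closest earlier work known to us. It produces
intervals of bounded length containing the discriminants of many cubic fields,
but the argument allows all of these fields to have the same discriminant.

Here we prove the analogue of Dickson's conjecture for $\DD_3$ and $\DD_4$,
with the correct order of magnitude (Theorem \ref{thm_main}). The mechanism is
easiest to see in a formula of Cohen and Thorne \cite{CT3}, which builds on
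work of Cohen and Morra \cite{CM}. Let $D<-3$ be a fundamental discriminant,
and let $f$ be a product of $t\ge1$ distinct primes with $\leg{-3D}{p}=1$. The
number of cubic fields of discriminant $Df^2$ is then
\begin{equation}\label{eqn_ct}
2^{t-1}+\sum_E\ \prod_{p\mid f}\omega_E(p)\;.
\end{equation}
The sum is over the cubic fields $E$ whose discriminant is either $-27D$ or
that of $\Q(\sqrt{-3D})$, and $\omega_E(p)$ is $2$ if $p$ splits in $E$ and
$-1$ if $p$ is inert.

For a given $D$ we know very little about the fields $E$. On average over $D$,
however, their number is bounded, and each term of the sum has absolute value
about $(4/3)^t$. So for large $t$ the expression \eqref{eqn_ct} is positive
for nearly all $D$. In this way we find arithmetic progressions in which the
proportion of discriminants is as close to $1$ as we please, and such events
can be intersected without knowing anything about their correlations. For
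quartic fields the argument has to be carried out twice, first for the cubic
resolvent and then for the field itself.

\subsection{An application}
Fix a sign and positive integers $h$ and $H$. Kala and Prakash
\cite[Theorem 1.1]{KP} find $\gg X^{1-\kappa-\varepsilon}$ integers $n\le X$
for which there are at least $h/2$ cubic fields $K$ with
$n<\pm\Disc(K)\le n+h$, and all such fields have class number greater than
$H$. Here $\kappa\approx0.3193$ comes from a bound for $3$-torsion in class
groups, and standard conjectures on elliptic curves improve their exponent to
$3/4$. We obtain $\gg X$ such integers unconditionally. Moreover we can
prescribe exactly which integers of the interval are discriminants.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec_results} contains the definitions and the precise statements.
In Section \ref{sec_prelim} we prepare two tools: a lower bound for the number
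of fields with given resolvent, and an upper bound for the number of fields
with discriminant in a progression, whose constant does not depend on the
modulus. These are combined in Section \ref{sec_proof} to prove Theorems
\ref{thm_main} and \ref{thm_most}. Section \ref{sec_examples} works out some
particular patterns, and Section \ref{sec_appl} treats sums of two
discriminants and class numbers.

\section{Statement of Results}\label{sec_results}

Fields and algebras are always counted up to isomorphism. An
{\itshape $S_d$-field} is a number field of degree $d$ whose Galois closure
has group $S_d$. From now on $d$ is $3$ or $4$, and $\mu_p$ is the Haar
measure on $\Q_p$ with $\mu_p(\Z_p)=1$.

\begin{definition}
For an \'etale $\Q_p$-algebra $A$, let $\delta(A)\subset\Z_p$ be the set of
discriminants of the $\Z_p$-bases of its maximal order. This is a coset of
$\Z_p^{\times2}$. Let $\DD_{d,p}$ be the union of the sets $\delta(A)$ over
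the finitely many $A$ of dimension $d$.
\end{definition}

Thus $\DD_{d,p}$ is compact and open, and it contains $\DD_d$. For $d=3$ these
sets are as follows.

\bigskip
\centerline{
\begin{tabular}{|c||c|c|}
\hline
Prime & Condition for $m\in\DD_{3,p}$ & $\mu_p(\DD_{3,p})$\\
\hline\hline
$p=2$ & $m\equiv1\ (4)$, or $m\equiv8,12\ (16)$, or $m\equiv20\ (32)$ & $13/32$\\
\hline
$p=3$ & $v_3(m)\in\{0,1,3,4\}$, or $m\in-3^5\Z_3^{\times2}$ & $673/729$\\
\hline
$p\ge5$ & $v_p(m)\le1$, or $m\in-3p^2\Z_p^{\times2}$ & $1-(p+1)/(2p^3)$\\
\hline
\end{tabular}}
\bigskip

\begin{remarks}\hfill
\begin{enumerate}
\item The table is classical \cite{Ha}. A cubic algebra which is not a totally
ramified field has the discriminant of a quadratic algebra, and the remaining
entries are the discriminants of Eisenstein cubics.
\item Multiplying by a factor $\Q_p$ shows that $\DD_{3,p}\subset\DD_{4,p}$.
For $p\ge5$ all ramification is tame, so no element of $\DD_{d,p}$ is
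divisible by $p^4$.
\end{enumerate}
\end{remarks}

\begin{definition}
Let $\psi_i(n)=a_in+b_i$ for $1\le i\le k$, with $a_i,b_i\in\Z$ and
$a_i\ne0$. We call this system {\itshape $d$-admissible} if for every prime
$p$ there is an $n_p\in\Z_p$ such that $\psi_i(n_p)\in\DD_{d,p}$ for all $i$.
A finite set $\HH\subset\Z$ is $d$-admissible if the system
$(n+h)_{h\in\HH}$ is.
\end{definition}

Admissibility is necessary for there to be even one $n$ with all $\psi_i(n)$
in $\DD_d$. Our principal result is a converse.

\begin{theorem}\label{thm_main}
Let $\psi_i(n)=a_in+b_i$ for $1\le i\le l$ be nonconstant, pairwise
nonproportional polynomials with integer coefficients. Let $1\le k\le l$, and
suppose that $\psi_1,\dots,\psi_k$ is $d$-admissible. Then the positive
integers $n$ with the following two properties have positive lower density.
\begin{enumerate}
\item For $i\le k$, the integer $\psi_i(n)$ is the discriminant of an
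$S_d$-field, which is totally real if $\psi_i(n)>0$.
\item For $i>k$, the integer $\psi_i(n)$ does not belong to $\DD_d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_gaps}\hfill
\begin{enumerate}
\item Let $h\ge1$ with $h\not\equiv2\pmod4$. For a set of $n$ of positive
lower density, and of either sign, $n$ and $n+h$ are consecutive elements of
$\DD_d$.
\item We have
$$\lim_{h\to\infty}\ \limsup_{n\to\infty}\ \frac{|\DD_d\cap(n,n+h]|}{h}
=\prod_p\mu_p(\DD_{d,p})\;.$$
\item As $h\to\infty$, the upper density of the integers $n$ for which
$\DD_d\cap(n,n+h]$ is empty tends to $0$.
\end{enumerate}
\end{corollary}

The same method solves the analogue of the binary Goldbach problem.

\begin{theorem}\label{thm_sum}
There is a constant $c>0$ such that every sufficiently large integer
$N\not\equiv3\pmod4$ can be written in at least $cN$ ways as
$\Delta_1+\Delta_2$, where $\Delta_1$ and $\Delta_2$ are discriminants of
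totally real $S_d$-fields.
\end{theorem}

Both theorems rest on a statement about a single arithmetic progression.

\begin{definition}\label{def_depth}
Let $\Sigma$ be a finite set of primes containing $2$ and $3$, and let
$R=a+M\Z$ with $M\ge1$. We say that $R$ has {\itshape depth $t$} (for $d$ and
$\Sigma$) if there is a set $Q$ of $t$ primes outside $\Sigma$ such that all
primes of $\Sigma\cup Q$ divide $M$, and the following conditions hold.
\begin{enumerate}
\item For $p\in\Sigma$ we have $R\subset\delta(A_p)$ for some \'etale
$\Q_p$-algebra $A_p$ of dimension $d$.
\item For $q\in Q$ we have $q\equiv1\pmod3$ and $R\subset q^2\Z_q^{\times2}$.
\item For every other prime $p\mid M$, the valuation $v_p$ is constant on $R$
and at most $1$.
\end{enumerate}
We write $R^\flat$ for the set of $m\in R$ which are not divisible by $p^2$
for any prime $p\nmid M$.
\end{definition}

\begin{theorem}\label{thm_most}
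Put $\theta_3=2/3$ and $\theta_4=2^{-1/6}$. For each $\Sigma$ there is a
constant $C=C(\Sigma)$ with the following property. Let $R=a+M\Z$ have depth
$t$, and let $X$ be large in terms of $R$. Then, with at most
$C\theta_d^{\,t}X/M$ exceptions, every $m\in R^\flat$ with $|m|\le X$ is the
discriminant of an $S_d$-field, which is totally real if $m>0$. When $d=3$,
each nonexceptional $m$ is the discriminant of at least $2^t/C$ such fields.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item Discriminants are congruent to $0$ or $1$ modulo $4$, so the conditions
on $h$ and $N$ above cannot be removed.
\item We obtain orders of magnitude and not asymptotic formulas. The
discriminants that we produce have many square factors, so nothing is claimed
about patterns of fundamental discriminants.
\item The proof uses the abelian normal subgroups of $S_3$ and $S_4$, and it
does not apply to quintic fields.
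\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec_prelim}

We first recall how cohomology classes describe algebras with a given
resolvent. Let $W$ be a Galois module over a field $F$ of characteristic zero,
whose underlying group is $\Z/3\Z$ or $(\Z/2\Z)^2$, and put $d=|W|$. A cocycle
$x$ defines an action $\sigma*w=\sigma w+x(\sigma)$ on the set $W$. This gives
an \'etale $F$-algebra $A(x)$ of dimension $d$, which depends only on the
class of $x$ in $H^1(F,W)$. Since $W\rtimes\Aut(W)=S_d$, we have the following
facts.
\begin{itemize}
\item The algebras $A(x)$ are exactly those whose resolvent (quadratic for
$d=3$, cubic for $d=4$) corresponds to the Galois set $W\smallsetminus\{0\}$.
An algebra and its resolvent have the same discriminant modulo squares.
\item Two classes give isomorphic algebras if and only if an automorphism of
the Galois module $W$ carries one to the other.
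\item Suppose that the Galois group maps onto $\Aut(W)$. Then $A(x)$ is a
field with group $S_d$ for every $x\ne0$, because $W$ is irreducible and its
complements in $S_d$ are the point stabilizers. Each such field comes from two
classes if $d=3$, and from one class if $d=4$.
\item Over $\Q_p$, call $x$ {\itshape unramified} if its restriction to the
inertia group is zero. In that case inertia acts on the Galois set of $A(x)$
as it does on $W$. Hence the discriminants of $A(x)$ and of its resolvent have
the same valuation.
\end{itemize}

Let $W^*=\Hom(W,\overline{F}^{\times})$ be the Tate dual. If $W$ is the module
of order $3$ attached to $\Q(\sqrt m)$, then $W^*$ is the one attached to
$\Q(\sqrt{-3m})$. If $W$ has order $4$, then $W^*\simeq W$.

The next proposition is the form of \eqref{eqn_ct} that we need. Exact
formulas of this kind are given in \cite{CT3} for cubic fields and in
\cite{CT4} for quartic fields. As we have to prescribe completions, we derive
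it from the Poisson formula of Alberts and O'Dorney \cite{AO}.

\begin{proposition}\label{prop_lower}
Let $W$ be a module over $\Q$ as above, of order $d$, with
$H^0(\Q,W)=H^0(\Q,W^*)=0$. Let $S$ be a finite set of places containing $2$,
$3$, and $\infty$, and for $v\in S$ let $T_v\subset H^1(\Q_v,W)$ be nonempty.
Let $P$ be a finite set of primes outside $S$, whose decomposition groups act
trivially on $W$ and on $W^*$.

Then the number of $x\in H^1(\Q,W)$ which lie in $T_v$ for $v\in S$, are
ramified at all primes of $P$, and are unramified outside $S\cup P$, is at
least
\begin{equation}\label{eqn_lower}
(d-1)^{|P|}\prod_{v\in S}\frac{|T_v|}{|H^0(\Q_v,W)|}
\cdot\Bigl(1-\sum_y(d-1)^{-\nu(y)}\Bigr)\;.
\end{equation}
Here $y$ runs over the nonzero classes of $H^1(\Q,W^*)$ which are unramified
outside $S$, and $\nu(y)$ is the number of $q\in P$ with $y_q\ne0$.
\end{proposition}

\begin{proof}
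For $q\in P$ let $T_q$ be the set of ramified classes, and for
$p\notin S\cup P$ let $T_p$ be the group $H^1_{\ur}(\Q_p,W)$ of unramified
classes. We apply \cite[Theorem 2.3]{AO} to the characteristic function of the
compact open set $\prod_vT_v$. It states that the number to be estimated
equals
\begin{equation}\label{eqn_poisson}
\frac{|H^0(\Q,W)|}{|H^0(\Q,W^*)|}\sum_{y\in H^1(\Q,W^*)}\ \prod_v
\Bigl(\frac1{|H^0(\Q_v,W)|}\sum_{x\in T_v}\langle x,y_v\rangle\Bigr)\;,
\end{equation}
where $\langle\ ,\ \rangle$ is the local Tate pairing, with values in the
complex roots of unity.

For $p\ge5$ the group $H^1_{\ur}(\Q_p,W)$ has order $|H^0(\Q_p,W)|$, and its
annihilator is $H^1_{\ur}(\Q_p,W^*)$; see \cite[\S2.3]{DDT}. Therefore the
factor at $p\notin S\cup P$ is $1$ if $y_p$ is unramified, and $0$ otherwise.
For $q\in P$ we have $|H^1(\Q_q,W)|=d^2$ and $|H^1_{\ur}(\Q_q,W)|=d$. Writing
the sum over $T_q$ as a difference of sums over these two groups, we find that
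the factor at $q$ is
$$\begin{cases}
d-1&\text{if $y_q=0$},\\
-1&\text{if $y_q$ is unramified and nonzero},\\
0&\text{if $y_q$ is ramified}.
\end{cases}$$
For $v\in S$ the factor has absolute value at most $|T_v|/|H^0(\Q_v,W)|$,
which is its value at $y=0$. Separating the term $y=0$ of \eqref{eqn_poisson}
gives \eqref{eqn_lower}.
\end{proof}

We will bound the sum over $y$ on average by counting the fields $A(y)$. Put
$e_p=[\Z_p^\times:\Z_p^{\times2}]$. For a coset $\gamma$ of $\Z_p^{\times2}$
in $\Q_p^\times$, and a nonnegative function $\phi$ on the \'etale
$\Q_p$-algebras of dimension $d$, define
$$\sigma_p(\gamma,\phi)=e_p\sum_{\delta(A)=\gamma}\frac{\phi(A)}{|\Aut(A)|}\;.$$
For a number field $E$ we write $E_p=E\otimes\Q_p$.

\begin{proposition}\label{prop_upper}
There is an absolute constant $C_0$ with the following property. Let
$R=a+M\Z$, and let $r\in\Q^\times$ be a unit at every prime not dividing $M$.
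Suppose that for each $p\mid M$ the set $rR$ lies in a single coset $\gamma_p$
of $\Z_p^{\times2}$, and let $\phi_p$ be a function as above. Then as
$X\to\infty$,
$$\sum_{\substack{m\in R\\ |m|\le X}}\ \sum_{\Disc(E)=rm}\ \prod_{p\mid M}
\phi_p(E_p)\ \le\ \Bigl(C_0\prod_{p\mid M}\sigma_p(\gamma_p,\phi_p)+o(1)\Bigr)
\frac XM\;,$$
where $E$ runs over $S_d$-fields.
\end{proposition}

\begin{proof}
For $d=3$ let $U$ be the space of binary cubic forms, with the usual twisted
action of $G=\GL_2$. For $d=4$ let $U$ be the space of pairs of ternary
quadratic forms, with $G=\GL_2\times\GL_3$. We use three standard facts, for
which see \cite{DH} and \cite[\S\S2, 5, 8]{BST} when $d=3$, and
\cite{B3, B4, BSW} when $d=4$.
\begin{itemize}
\item An element $u$ of $U(\Z)$ or $U(\Z_p)$ determines a ring of rank $d$ and
discriminant $\Disc(u)$, whose isomorphism class is constant on the orbit of
$u$. Every maximal order arises from exactly one orbit.
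\item Consider a $G(\Z)$-invariant subset of $U(\Z)$ defined by congruences to
a fixed modulus, of density $\rho$. The number of its orbits which give orders
in $S_d$-fields and have $|\Disc|\le Y$ is $(c_d\rho+o(1))Y$, where $c_d$
depends only on $d$.
\item Let $U_A$ be the set of $u\in U(\Z_p)$ giving the maximal order of $A$,
and let $j$ be the valuation of $\delta(A)$. Then $U_A$ is compact and open,
of measure $\kappa_pp^{-j}/|\Aut(A)|$. Here
$\kappa_p=(1-p^{-1})(1-p^{-2})$ for $d=3$, and
$\kappa_p=(1-p^{-1})(1-p^{-2})^2(1-p^{-3})$ for $d=4$.
\end{itemize}

The group $G(\Z_p)$ preserves $U_A$ and its measure. It multiplies the
discriminant by $\det(g)^2$ when $d=3$, and by $\det(g_2)^6\det(g_3)^8$ when
$d=4$. In both cases every element of $\Z_p^{\times2}$ occurs as a multiplier.
Hence $\Disc(u)$ is uniformly distributed on $\delta(A)$ as $u$ runs over
$U_A$. Now $\mu_p(\delta(A))=p^{-j}(1-p^{-1})/e_p$ and $\kappa_p\le1-p^{-1}$.
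So if $\delta(A)=\gamma_p$, the set of $u\in U_A$ with
$\Disc(u)\in r(a+M\Z_p)$ has measure at most
$$\frac{e_p\,|rM|_p}{|\Aut(A)|}\;,$$
and if $\delta(A)\ne\gamma_p$ this set is empty.

For each choice of algebras at the primes $p\mid M$, apply the second fact
with $Y=|r|X$, and add up the results with the weights $\phi_p$. Since
$|r|\prod_{p\mid M}|rM|_p=1/M$, the proposition follows with
$C_0=\max(c_3,c_4)$.
\end{proof}

The following local values are the only ones that we need exactly.

\begin{lemma}\label{lem_mass}
If $p\ge5$ and $\gamma$ has valuation $0$ or $1$, then $\sigma_p(\gamma,1)=1$.
If $q\equiv1\pmod3$, then $\sigma_q(\gamma,\phi)$ takes the values below,
where $\phi$ vanishes on the algebras not listed.

\medskip
\centerline{
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $d$ & $\gamma$ & $\phi$ & $\sigma_q$\\
\hline\hline
\textup{(a)} & $3$ & $\Z_q^{\times2}$ & $1$ if totally split, $1/2$ if inert & $2/3$\\
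\hline
\textup{(b)} & $3$ & $q^2\Z_q^{\times2}$ & $1$ if totally ramified & $2$\\
\hline
\textup{(c)} & $4$ & $\Z_q^{\times2}$ & $1$ if totally split, $1/3$ if of type $(2,2)$ & $1/6$\\
\hline
\textup{(d)} & $4$ & $q^2\Z_q^{\times2}$ & $1$ if inertia has order $3$ & $2$\\
\hline
\end{tabular}}
\end{lemma}

\begin{proof}
We have $e_p=2$. Unramified algebras correspond to conjugacy classes of $S_d$,
and $1/|\Aut(A)|$ is the proportion of $S_d$ lying in the class. Fixing
$\gamma$ amounts to fixing the sign, so the total is $1/2$. An algebra whose
discriminant has valuation $1$ is the product of a ramified quadratic field
and an unramified algebra $A'$ of dimension $d-2$. For each $A'$, exactly one
of the two ramified quadratic fields gives the coset $\gamma$. The total is
therefore $\sum_{A'}1/(2|\Aut(A')|)=1/2$.

In case (a) we get $2(\frac16+\frac12\cdot\frac13)$, and in case (c) we get
$2(\frac1{24}+\frac13\cdot\frac18)$. Finally, $\Q_q$ has three totally
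ramified cubic extensions, all of them cyclic. These are the algebras in (b),
and their products with $\Q_q$ are those in (d). In both cases we get
$2\cdot3\cdot\frac13$.
\end{proof}

The saving in case (a) is related to the fact that the average $3$-torsion of
a class group decreases when one divides out by split primes, as computed by
Klagsbrun \cite{Kl}.

\section{Proof of Theorems \ref{thm_main} and \ref{thm_most}}\label{sec_proof}

We start with Theorem \ref{thm_most}, and keep the notation of Definition
\ref{def_depth}. In the first two subsections, implied constants depend only
on $\Sigma$, and $X$ is large in terms of $R$. We may assume that $t\ge6$,
since otherwise the theorem is trivial for large $C$.

For every $p\mid M$, the progression $R$ lies in a single coset of
$\Z_p^{\times2}$. In case (3) of the definition this holds because
$R\subset a(1+p\Z_p)$. In particular $v_p$ is constant on $R$ for $p\mid M$.
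It follows that there are at most two $m\in R^\flat$ for which $m$ or $-3m$ is
a square. We discard these, and write $R^\flat(X)$ for the set of remaining
$m\in R^\flat$ with $|m|\le X$.

\subsection{Construction of the Cubic Fields}
Write $Q$ as a disjoint union $Q_1\cup Q_2$ with $Q_1$ nonempty, and put
$t_i=|Q_i|$. For $p\in\Sigma$, let $B_p$ be $A_p$ if $d=3$, and the cubic
resolvent of $A_p$ if $d=4$. For $m\in R^\flat(X)$, let $\FF(m)$ be the set of
$S_3$-fields $K$ such that
\begin{itemize}
\item $\Disc(K)/m$ is a rational square, and $K_p\simeq B_p$ for $p\in\Sigma$;
\item the primes of $Q_1$ are totally ramified in $K$, and those of $Q_2$ are
totally split;
\item $v_p(\Disc(K))=v_p(m)$ for all $p\notin\Sigma\cup Q$.
\end{itemize}

\begin{proposition}\label{prop_cubic}
We have $|\FF(m)|\gg2^{t_1}3^{-t_2}$ for all $m\in R^\flat(X)$, with
$O\bigl((2/3)^{t_1}3^{t_2}X/M\bigr)$ exceptions.
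\end{proposition}

\begin{proof}
Let $W$ be the module of order $3$ attached to $\Q(\sqrt m)$. Neither $W$ nor
$W^*$ has nonzero invariants over $\Q$. Both are trivial over $\Q_q$ for
$q\in Q$, because $m$ and $-3$ are squares there. We apply Proposition
\ref{prop_lower} with $S=\Sigma\cup Q_2\cup\{\infty\}$ and $P=Q_1$. For
$v\in Q_2\cup\{\infty\}$ we take $T_v=\{0\}$. For $p\in\Sigma$ we let $T_p$
consist of the classes with $A(x)\simeq B_p$. This set is nonempty, since the
discriminant of $B_p$ is equal to $m$ modulo squares.

The classes $x$ counted by the proposition are ramified at $Q_1$, hence
nonzero, and we claim that $A(x)\in\FF(m)$. Only the last condition needs
comment. For $p\notin\Sigma\cup Q$ the class $x_p$ is unramified, so
$\Disc(A(x))$ has the same valuation as the discriminant of $\Q(\sqrt m)$.
This is $v_p(m)$, because $v_p(m)\le1$. Since $|H^0(\Q_v,W)|\le3$, we obtain
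\begin{equation}\label{eqn_cubic}
2\,|\FF(m)|\ \ge\ 3^{-|\Sigma|-1}\,2^{t_1}3^{-t_2}\,(1-\EE(m))\;,\qquad
\EE(m)=\sum_y2^{-\nu(y)}\;,
\end{equation}
where $y$ runs over the nonzero classes of $H^1(\Q,W^*)$ unramified outside
$S$.

Each such $y$ gives an $S_3$-field $E=A(y)$, and each field occurs at most
twice. The exponent $\nu(y)$ is the number of primes of $Q_1$ which are inert
in $E$. Write $\Disc(E)=rm$. Then $r$ is $-3$ times a rational square, so it
is determined by its valuations, which are as follows.
\begin{itemize}
\item For $p\notin\Sigma\cup Q$ we have $v_p(r)=0$, by the argument just given
for $x$.
\item For $q\in Q_1$ the field $E$ is unramified at $q$, and $v_q(r)=-2$.
\item For $q\in Q_2$ we have $v_q(r)=-2$ if $E$ is unramified at $q$.
Otherwise $q$ is totally ramified and $v_q(r)=0$.
\item For $p\in\Sigma$ there are $O(1)$ possibilities for $v_p(r)$.
\end{itemize}

We apply Proposition \ref{prop_upper} for each $r$, with $\phi_q$ as in case
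(a) of Lemma \ref{lem_mass} for $q\in Q_1$, and with $\phi_p=1$ for the other
primes dividing $M$. Each prime of $Q_1$ contributes a factor $2/3$. Each
prime of $Q_2$ contributes $1$ or $2$ according to the value of $v_q(r)$, and
hence $3$ after summing over $r$. The primes of $\Sigma$ contribute $O(1)$,
and the remaining primes dividing $M$ contribute exactly $1$. Thus
$$\sum_{m\in R^\flat(X)}\EE(m)\ \ll\ (2/3)^{t_1}\,3^{t_2}\,\frac XM\;.$$
The same bound holds for the number of $m$ with $\EE(m)>1/2$, and for all
other $m$ the result follows from \eqref{eqn_cubic}.
\end{proof}

Suppose that $d=3$, and take $Q_2=\emptyset$. If $K\in\FF(m)$, then $\Disc(K)$
and $m$ have the same valuation at every prime. Their quotient is a square, so
they are equal. This proves Theorem \ref{thm_most} for cubic fields.

\subsection{Construction of the Quartic Fields}
Now let $d=4$, and choose the partition of $Q$ so that
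$t_2=\lfloor t/6\rfloor\ge1$. Call $m\in R^\flat(X)$ {\itshape bad} if the
conclusion of Theorem \ref{thm_most} fails for it.

Let $K\in\FF(m)$, and let $W\simeq W^*$ be the module of order $4$ whose
nonzero elements form the Galois set of $K$. It has no nonzero invariants over
$\Q$, and it is trivial over $\Q_q$ for $q\in Q_2$. We apply Proposition
\ref{prop_lower} with $S=\Sigma\cup\{\infty\}$ and $P=Q_2$. We take
$T_\infty=\{0\}$, and for $p\in\Sigma$ we let $T_p$ consist of the classes
with $A(x)\simeq A_p$. This set is nonempty because $K_p$ is the resolvent of
$A_p$.

Suppose that some class $x$ is counted by the proposition. It is nonzero, so
$L=A(x)$ is an $S_4$-field, and $\Disc(L)/m$ is a square. We have
$v_p(\Disc(L))=v_p(m)$ for $p\in\Sigma$ by the choice of $T_p$. For
$q\in Q_2$ inertia is generated by a double transposition, so both valuations
are $2$. For all other $p$ the class $x_p$ is unramified, so that
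$v_p(\Disc(L))=v_p(\Disc(K))=v_p(m)$. Hence $\Disc(L)=m$. If $m>0$, then $K$
is totally real, and so is $L$ because $x_\infty=0$. Thus $m$ is not bad.

Consequently, if $m$ is bad then for every $K\in\FF(m)$ we have
\begin{equation}\label{eqn_bad}
\EE(K):=\sum_y3^{-\nu(y)}\ \ge\ 1\;,
\end{equation}
where $y$ runs over the nonzero classes of $H^1(\Q,W)$ unramified outside
$S$.

For fixed $m$, distinct pairs $(K,y)$ give distinct $S_4$-fields $E=A(y)$.
Write $\Disc(E)=rm$. This time $r$ is a square, and
$v_p(\Disc(E))=v_p(\Disc(K))$ for all $p\notin\Sigma$. So $v_q(r)=-2$ for
$q\in Q_2$ and $v_p(r)=0$ for $p\notin\Sigma\cup Q_2$, which leaves $O(1)$
possibilities for $r$.

At a prime $q\in Q_1$ inertia acts on the Galois set of $E$ as it does on $W$,
that is, through a group of order $3$. This is case (d) of Lemma
\ref{lem_mass}. At a prime $q\in Q_2$ the field $E$ is unramified. It is
totally split if $y_q=0$, and of type $(2,2)$ otherwise. This is case (c),
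with the weight which occurs in \eqref{eqn_bad}. Taking $\phi_p=1$ at the
other primes dividing $M$, Proposition \ref{prop_upper} gives
\begin{equation}\label{eqn_quartic}
\sum_{m\in R^\flat(X)}\ \sum_{K\in\FF(m)}\EE(K)\ \ll\ 2^{t_1}6^{-t_2}\,
\frac XM\;.
\end{equation}

By \eqref{eqn_bad}, a bad $m$ which is not an exception to Proposition
\ref{prop_cubic} contributes $\gg2^{t_1}3^{-t_2}$ to the left side of
\eqref{eqn_quartic}. The number of bad $m$ is therefore
$$\ll\bigl((2/3)^{t_1}3^{t_2}+2^{-t_2}\bigr)\frac XM\;.$$
Since $t_1\ge5t_2$ and $3\cdot(2/3)^5<1/2$, this is $O(2^{-t/6}X/M)$. The
proof of Theorem \ref{thm_most} is complete. \qed

\subsection{Combining the Progressions}\label{sec_combine}
We turn to Theorem \ref{thm_main}. Let $\Sigma$ consist of the primes up to
$2k+1$, together with those dividing some $a_i$, or some $a_ib_j-a_jb_i$ with
$i\ne j$. A prime outside $\Sigma$ then divides at most one of
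$\psi_1(n),\dots,\psi_l(n)$. Let $C=C(\Sigma)$, and choose $t$ so large that
$kC\theta_d^{\,t}\le1/4$.

Choose disjoint sets $Q^{(1)},\dots,Q^{(k)}$, each consisting of $t$ primes
$q\equiv1\pmod3$ outside $\Sigma$. Choose further distinct primes
$\ell_{k+1},\dots,\ell_l$, outside $\Sigma$ and outside these sets. We impose
the following congruences on $n$.
\begin{itemize}
\item For $p\in\Sigma$, we require $n$ to be congruent to $n_p$ modulo a power
of $p$, so high that $\psi_i(n)\in\psi_i(n_p)\Z_p^{\times2}$ for all $i\le k$.
\item For $i\le k$ and $q\in Q^{(i)}$, we require
$\psi_i(n)\equiv q^2\pmod{q^3}$.
\item For $i>k$, we require $\psi_i(n)\equiv0\pmod{\ell_i^4}$.
\end{itemize}
Congruences of the second kind are also used in \cite{KP}, in order to make
the genus number large. Together our conditions define one class $n_0$ modulo
some $M$, and every $n$ in this class has property (2) of the theorem.

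For $i\le k$, the progression $R_i=\psi_i(n_0)+|a_i|M\Z$ has depth $t$, with
$Q=Q^{(i)}$. Indeed its elements are units at all primes dividing $M$ outside
$\Sigma\cup Q^{(i)}$.

There are $X/M+O(1)$ positive integers $n\le X$ in our class. For a prime
$p\nmid M$, at most $X/(Mp^2)+1$ of them satisfy $p^2\mid\psi_i(n)$. As
$\psi_i(n)\ne0$, only primes with $p^2\le|a_i|X+|b_i|$ can occur. So the
number of $n$ with $\psi_i(n)\notin R_i^\flat$ for some $i\le k$ is at most
$$\frac{kX}{M}\sum_{p>2k}\frac1{p^2}+o(X)\ \le\ \Bigl(\frac12+o(1)\Bigr)
\frac XM\;.$$
Next we apply Theorem \ref{thm_most} to $R_i$, with $|a_i|X+|b_i|$ in place of
$X$. The number of $n$ for which some $\psi_i(n)$ is exceptional is at most
$(kC\theta_d^{\,t}+o(1))X/M$. At least $(1/4+o(1))X/M$ values of $n$ remain,
and they have property (1). \qed

\section{Examples}\label{sec_examples}

We first check admissibility in the cases needed for Corollary \ref{cor_gaps}.

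\begin{proof}[Proof of Corollary \ref{cor_gaps}]
(1) For odd $p$, choose $n_p\not\equiv0,-h\pmod p$. For $p=2$, take $n_2=8$ if
$h\equiv1\pmod4$, and $n_2=8-h$ if $h\equiv3\pmod4$. If $h\equiv0$, $4$, $8$,
or $12\pmod{16}$, take $n_2=8$, $8$, $20$, or $12$ respectively. The table in
Section \ref{sec_results} shows that $\{0,h\}$ is admissible. Now apply
Theorem \ref{thm_main} to $\pm n$ and $\pm n+h$, with the polynomials
$\pm n+j$ for $0<j<h$ as the excluded ones.

(2) Let $\beta_d$ be the product on the right. Using the congruence conditions
at any finite set of primes gives the upper bound $\beta_d$. For odd $p$ the
set $\DD_{d,p}$ contains every integer not divisible by $p^2$. So by the usual
squarefree sieve, the set $\HH$ of integers in $[1,h]$ which lie in
$\DD_{d,p}$ for all $p$ has $(\beta_d+o(1))h$ elements. It is admissible, with
$n_p=0$ for every $p$, and Theorem \ref{thm_main} gives the lower bound.

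(3) Let $\Sigma$ be the set of primes up to $z\ge3$. Let $R=a+M\Z$ be defined
by $m\equiv1$ modulo $8\prod_{p\in\Sigma}p$, and by $m\equiv q^2\pmod{q^3}$
for $t$ primes $q\equiv1\pmod3$ outside $\Sigma$. By Theorem \ref{thm_most},
the elements of $R$ outside $\DD_d$ have relative upper density at most
$1/z+C(\Sigma)\theta_d^{\,t}$. Every interval $(n,n+M]$ contains exactly one
element of $R$, so the same bound holds for the density in question as soon as
$h\ge M$. It can be made arbitrarily small by choosing first $z$ and then $t$.
\end{proof}

For cubic fields the constant in (2) is
$$\beta_3=\frac{13}{32}\cdot\frac{673}{729}\prod_{p\ge5}
\Bigl(1-\frac{p+1}{2p^3}\Bigr)\approx0.356\;.$$
By \cite{DH} there are on average only $1/(12\zeta(3))\approx0.069$ totally
real cubic fields per positive integer. So there are arbitrarily long
intervals in which their discriminants are five times as dense as this
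average.

The case $h=1$ of (1) concerns twin discriminants. Two small instances are the
following.

\bigskip
\centerline{
\begin{tabular}{|c|c||c|c|}
\hline
$n$ & Polynomial & $n+1$ & Polynomial\\
\hline\hline
$-108$ & $x^3-2$ & $-107$ & $x^3-x^2+3x-2$\\
\hline
$-140$ & $x^3+2x-2$ & $-139$ & $x^3-x^2+x+2$\\
\hline
\end{tabular}}
\bigskip

For a longer pattern, list the integers congruent to $0$ or $1$ modulo $4$ in
increasing order. Any eight successive terms include a multiple of $16$, and
so cannot all lie in $\DD_3$. On the other hand the set
$\{0,3,4,7,8,11,12\}$ is $3$-admissible, as one sees by taking $n_2=17$,
$n_3=-1$, and $n_p=1$ for $p\ge5$. Hence runs of seven successive terms in
$\DD_3$ occur with positive lower density.

Finally, the local conditions are not sufficient for an individual integer.
When $D=-107$ the sum in \eqref{eqn_ct} has a single term, coming from the
field defined by $x^3-x^2-4x+1$; see \cite[\S5]{CT3}. The primes $2$ and $5$
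are inert in this field. Therefore neither $-107\cdot2^2$ nor $-107\cdot5^2$
belongs to $\DD_3$, although both lie in every $\DD_{3,p}$. Using the two
primes together removes the obstruction, and there are three cubic fields of
discriminant $-107\cdot10^2$.

\section{Sums of Two Discriminants, and Class Numbers}\label{sec_appl}

Theorem \ref{thm_sum} concerns the polynomials $n$ and $N-n$. It does not
follow formally from Theorem \ref{thm_main}, because the auxiliary primes have
to be chosen independently of $N$.

\begin{proof}[Proof of Theorem \ref{thm_sum}]
Take $\Sigma=\{2,3\}$, and choose $t$ with $2C\theta_d^{\,t}\le1/4$. Fix
disjoint sets $Q'$ and $Q''$, each consisting of $t$ primes congruent to $1$
modulo $12$, and put
$$M=2^6\cdot3\prod_{q\in Q'\cup Q''}q^3\;.$$
Given $N$, we choose a class $n_0$ modulo $M$ such that both $R'=n_0+M\Z$ and
$R''=N-n_0+M\Z$ have depth at least $t$.

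Modulo $2^6$, take $n_0=8$ if $N\equiv1\pmod4$, and $n_0=1$ if
$N\equiv2\pmod4$. If $N\equiv0$, $4$, $8$, or $12\pmod{16}$, take $n_0=8$,
$12$, $12$, or $20$ respectively. Then $n_0$ and $N-n_0$ lie in $\DD_{3,2}$.
Their valuations are at most $3$, so their classes modulo $2^6$ determine
their cosets. Modulo $3$, take $n_0\not\equiv0,N$.

Let $q\in Q'$. If $q^2\nmid N$, take $n_0\equiv q^2\pmod{q^3}$, so that $v_q$
is constant and at most $1$ on $R''$. If $N=uq^2$, consider the congruence
$x^2+y^2\equiv u\pmod q$. It has at least $q-1\ge12$ solutions, of which at
most four have $xy\equiv0$. Choose one with $xy\not\equiv0$, and take
$n_0\equiv x^2q^2\pmod{q^3}$. Then both $R'$ and $R''$ lie in
$q^2\Z_q^{\times2}$. For $q\in Q''$ we do the same with the roles of $n_0$ and
$N-n_0$ exchanged.

There are $N/M+O(1)$ integers $n\in R'$ with $0<n<N$. As in Section
\ref{sec_combine}, at most $(1/2+o(1))N/M$ of them have $n$ or $N-n$ divisible
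by the square of a prime not dividing $M$. By Theorem \ref{thm_most}, at most
$N/(4M)$ of them have $n$ or $N-n$ exceptional, provided that $N$ is large.
This last condition is uniform, since there are only finitely many
progressions modulo $M$. The theorem follows with $c=1/(5M)$.
\end{proof}

We end with the strengthening of \cite[Theorem 1.1]{KP} announced in the
introduction. The lower bound for the class numbers comes from genus theory,
as it does in that paper.

\begin{theorem}\label{thm_class}
Fix a sign, positive integers $h$ and $H$, and a nonempty $3$-admissible set
$\HH\subset\{1,\dots,h\}$. Among the integers $n$ of the given sign, those
with the following properties have positive lower density.
\begin{enumerate}
\item We have $\DD_3\cap(n,n+h]=n+\HH$.
\item Each element of $n+\HH$ is the discriminant of more than $H$ cubic
fields.
\item Every cubic field with discriminant in $(n,n+h]$ has class number
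greater than $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Carry out the construction of Section \ref{sec_combine} for the polynomials
$\pm n+j$ with $1\le j\le h$, excluding those with $j\notin\HH$. Take $t$ so
large that in addition $2^t/C>H$ and $3^t>H$. This gives (1), and (2) follows
from the last sentence of Theorem \ref{thm_most}.

Let $K$ be a cubic field whose discriminant $m$ lies in $n+\HH$. Since $m$ is
the discriminant of an $S_3$-field it is not a square, so $K$ is not Galois.
There are $t$ primes $q\equiv1\pmod3$ with $v_q(m)=2$, and they are totally
ramified in $K$. Let $F$ be the compositum of the cubic subfields of the
corresponding fields $\Q(\zeta_q)$. Then $KF/K$ is abelian of degree $3^t$. It
is unramified at the finite places by Abhyankar's lemma, and at the infinite
places because its degree is odd. Hence $3^t$ divides the class number of $K$.
\end{proof}

\end{document}
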